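\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Rigidity of the Hemisphere without a Round Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our main result characterizes the hemisphere, and the smaller spherical caps, without prescribing the metric on the boundary.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq2$, be a compact connected Riemannian manifold with nonempty boundary $\Sigma$. Let $c\geq0$ and $K=1+c^2$. Assume that
\begin{itemize}
\item $\Ric\geq(n-1)g$,
\item $(\Sigma,g|_\Sigma)$ has sectional curvature at most $K$ and injectivity radius at least $\pi/\sqrt K$,
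\item the second fundamental form of $\Sigma$ satisfies $\Pi\geq c\,g|_\Sigma$.
\end{itemize}
Then $(M,g)$ is isometric to a closed ball of radius $\cot^{-1}(c)$ in $\mathbb S^n$. In particular, for $c=0$ it is the hemisphere $\mathbb S^n_+$.
\end{theorem}

Here $\Pi(X,Y)=\langle\nabla_X\nu,Y\rangle$, where $\nu$ is the outer unit normal, and $H=\tr\Pi$ is the mean curvature. We call $\Sigma$ convex if $\Pi\geq0$ and mean convex if $H\geq0$. When $n=2$ the bound on the sectional curvature of $\Sigma$ is vacuous.

The second hypothesis consists of two inequalities and does not restrict the topology: every metric on a closed manifold satisfies it after being scaled up. Theorem \ref{main} therefore extends the following result of Hang and Wang, in which the boundary must be exactly round when $n\geq3$.

\begin{theorem}[Hang--Wang \cite{HW1,HW2}]\label{hw}
Let $(M^n,g)$ be compact and connected with nonempty boundary $\Sigma$. Assume $\Ric\geq(n-1)g$ and $\Pi\geq c\,g|_\Sigma$ with $c\geq0$. Suppose that either $\Sigma$ is isometric to the round sphere of radius $1/\sqrt{1+c^2}$, or $n=2$ and $\Sigma$ has length at least $2\pi/\sqrt{1+c^2}$. Then $(M,g)$ is isometric to a closed ball of radius $\cot^{-1}(c)$ in $\mathbb S^n$.
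\end{theorem}

The round case with $c=0$ is the main theorem of \cite{HW1}. The round case with $c>0$ is contained in \cite[Theorem 3]{HW2}, and the statement on surfaces is \cite[Theorem 4]{HW2}. Theorem \ref{hw} was motivated by Min-Oo's conjecture on scalar curvature, which Brendle, Marques and Neves \cite{BMN} later disproved. It has been extended to other spherical domains by Hang and Wang \cite{HW2} and Lai \cite{L}, and to boundaries with a suitable isometric immersion into a sphere of any dimension by Miao and Wang \cite{MW}. Recently Ge, Lai and Zhu \cite{GLZ} showed that, for a round boundary and $n\geq4$, convexity may be dropped if $M$ has sectional curvature at least $1$ and $\Pi$ is a Codazzi tensor. They also showed that this is false for $n=3$. In all these results the boundary metric comes from a submanifold of a sphere.

As a consequence of Theorem \ref{main}, the rigidity in Toponogov's theorem \cite{T} on simple closed geodesics takes the following form in all dimensions.

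\begin{corollary}\label{top}
Let $(N^n,g)$ be closed and connected with $\Ric\geq(n-1)g$. If $N$ contains a closed embedded totally geodesic hypersurface with sectional curvature at most $1$ and injectivity radius at least $\pi$, then $N$ is isometric to $\mathbb S^n$.
\end{corollary}

Sometimes the bound on the injectivity radius is automatic. By Klingenberg's estimate \cite{K}, this is so if $n\geq3$ is odd, $M$ is orientable and the sectional curvature of $\Sigma$ lies in $(0,K]$. We do not know whether the bound can be omitted for all $n\geq3$. The strongest intrinsic statement one expects is due to Wang.

\begin{conjecture}[Wang \cite{W}]
If $(M^n,g)$ is compact and connected with $\Ric\geq(n-1)g$ and convex boundary $\Sigma$, then $|\Sigma|\leq|\mathbb S^{n-1}|$, with equality only for the hemisphere.
\end{conjecture}

For $c=0$ the boundaries in Theorem \ref{main} have volume at least $|\mathbb S^{n-1}|$ by G\"unther's comparison theorem. So the conjecture holds for these boundaries. We do not prove it in general. The companion conjecture $\lambda_1(\Sigma)\geq n-1$ was disproved by Li and Zhao \cite{LZ}.

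On the extrinsic side, the obvious question is whether mean convexity suffices in Theorem \ref{hw}, as it does in Reilly's eigenvalue estimate used in \cite{HW1}. We show that it does not when $n\geq4$, even near the standard metric.

\begin{theorem}\label{counter}
For every $n\geq4$ there is a smooth family of metrics $g_t$ on $\mathbb S^n_+$, with $g_0$ the standard metric, such that for all small $t>0$
\begin{itemize}
\item $\Ric(g_t)>(n-1)g_t$,
\item $g_t$ induces the standard metric on the boundary $\mathbb S^{n-1}$,
\item the boundary has positive mean curvature.
\end{itemize}
There are also metrics on $\mathbb S^n_+$ with the first two properties and minimal boundary.
\end{theorem}

For $n=2$ mean convexity is the same as convexity, so the only dimension left undecided is $n=3$.

Theorem \ref{counter} is proved in Section 2. As in \cite{BMN}, we move the boundary by a diffeomorphism and correct the metric at second order; related deformations appear in \cite{Z,LZ,GLZ}. The difficulty is that the correction must increase the whole Ricci tensor. Theorem \ref{main} is proved in Section 3. The argument of \cite{HW1} extends the coordinate functions of $\mathbb S^{n-1}$ into $M$, and a general boundary has no such functions. We compare instead the distance in $\Sigma$ with the distance in $M$ by a two-point maximum principle, in the spirit of Huisken \cite{H} and Andrews and Clutterbuck \cite{AC}. This forces $\Sigma$ to be round, and Theorem \ref{hw} then applies.

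\section{The mean convex case}

In this section $m=n-1\geq3$. Let $\bar g$ be the standard metric on
\[
\mathbb S^n_+=\{(x_0,\dots,x_n)\in\mathbb S^n:x_0\geq0\},
\]
and let $\hat g$ be the standard metric on $\Sigma=\{x_0=0\}=\mathbb S^m$. Pushing $\Sigma$ inward by $t\phi$ creates mean curvature $t(\Delta\phi+m\phi)+O(t^2)$ and changes the induced metric by $t^2k+O(t^4)$, where
\[
k=d\phi\otimes d\phi-\phi^2\hat g.
\]
We look for $\phi$ with $\Delta\phi+m\phi>0$ for which $k$ can be removed by a deformation that raises the Ricci curvature.

For $\eta\in C^\infty(\Sigma)$ put
\[
W_\eta=\nabla^2\eta+\eta\hat g,\qquad B_\eta=(\tr W_\eta)\hat g-W_\eta.
\]
Then $\operatorname{div}B_\eta=0$ and $\tr B_\eta=(m-1)(\Delta\eta+m\eta)$. The word \emph{invariant} will refer to the action of $O(n-2)\times O(2)$ on $\Sigma\subset\mathbb R^{n-2}\times\mathbb R^2$.

\begin{lemma}\label{well}
There is a smooth invariant function $\phi$ with $\Delta\phi+m\phi>0$ such that
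\[
\int_\Sigma\langle B_\eta,k\rangle\geq\int_\Sigma\tr B_\eta
\]
for every smooth invariant $\eta$ with $B_\eta\geq0$.
\end{lemma}

\begin{proof}
Below $C$ denotes positive constants depending only on $n$. Define $\theta\in[0,\pi/2]$ by $\sin^2\theta=x_{n-1}^2+x_n^2$ and let $j=m-2\geq1$. Then
\[
\hat g=d\theta^2+\sin^2\theta\,g_{\mathbb S^1}+\cos^2\theta\,g_{\mathbb S^j},
\]
and the volume density is $\mu=\sin\theta\cos^j\theta$. For $0<\varepsilon<1$ let
\[
r=\sqrt{\sin^2\theta+\varepsilon^2},\qquad\phi=\log r+(n+1)(r+1).
\]
From $\Delta r^2=4-2n\sin^2\theta$ and $|\nabla r^2|^2\leq4r^2$ we get $\Delta\log r\geq-n$ and $\Delta r\geq r^{-1}-nr$. Since $\log r\geq-r^{-1}$ and $m-r\geq1$,
\[
\Delta\phi+m\phi\geq-n-mr^{-1}+(n+1)(r^{-1}+1)>0.
\]
We also have, independently of $\varepsilon$,
\begin{equation}\label{phi}
1+\phi^2\leq C\theta^{-1/2}\ \text{ on }(0,\tfrac\pi2],\qquad
\phi'\geq\frac{\sin\theta\cos\theta}{r^2}\geq\frac1{\pi\theta}\ \text{ on }[\varepsilon,\tfrac\pi4].
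\end{equation}

Let $\eta=\eta(\theta)$ satisfy $B_\eta\geq0$. The eigenvalues of $W_\eta$ along $\partial_\theta$, $\mathbb S^1$ and $\mathbb S^j$ are
\[
\lambda_0=\eta''+\eta,\qquad\lambda_1=\eta+\eta'\cot\theta,\qquad\lambda_2=\eta-\eta'\tan\theta.
\]
Those of $B_\eta$ are
\[
\beta_0=\lambda_1+j\lambda_2,\qquad\beta_1=\lambda_0+j\lambda_2,\qquad\beta_2=\beta_0+\beta_1-(j+1)\lambda_2.
\]
All three are nonnegative; for $\beta_2$ this uses $n\geq4$. Set $w=\lambda_2\cos^{j+1}\theta$. Differentiation gives
\begin{equation}\label{ode}
w'=-\beta_1\mu,\qquad(\beta_0\mu)'=\mu(\beta_1\cot\theta-j\beta_2\tan\theta).
\end{equation}
As $w(\pi/2)=0$, the function $w$ is nonnegative and nonincreasing, and
\[
A:=w(0)=\int_0^{\pi/2}\beta_1\mu\,d\theta.
\]
In particular $\lambda_2\geq0$. Hence $\beta_2\leq\beta_0+\beta_1$ and $\tr B_\eta\leq(j+1)(\beta_0+\beta_1)$.

Let $f=\beta_0\sin\theta$. By (\ref{ode}),
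\[
f'=\beta_1\cos\theta+j(\beta_0-\beta_2)\sin\theta\tan\theta\geq\beta_1(\cos\theta-j\sin\theta\tan\theta).
\]
Fix $\theta_1\in(0,\pi/4]$, depending only on $n$, such that the last bracket is at least $1/2$ on $[0,\theta_1]$. On this interval $f$ is nondecreasing and
\begin{equation}\label{b1}
\int_0^\theta\beta_1\leq2f(\theta).
\end{equation}
For $s\leq\theta\leq\theta_1$, the inequality $\beta_2\geq0$ gives $w(\theta)\leq\lambda_2(s)\leq\beta_0(s)+\beta_1(s)$. Multiplying by $\sin s$ and integrating over $[0,\theta]$ we get $(1-\cos\theta)w(\theta)\leq3\theta f(\theta)$. Therefore
\begin{equation}\label{low}
A=w(\theta)+\int_0^\theta\beta_1\mu\leq C\frac{f(\theta)}\theta,\qquad0<\theta\leq\theta_1.
\end{equation}

Now let $\varepsilon\leq\delta\leq\theta_1/2$ and put
\[
\mathcal E=\int_0^{\pi/2}\beta_0\phi'^2\mu\,d\theta,\qquad
I=\int_0^{\pi/2}(1+\phi^2)\tr B_\eta\,\mu\,d\theta.
\]
We must arrange that $I\leq\mathcal E$. By (\ref{phi}), $\int_\varepsilon^{\theta_1}f\theta^{-2}\,d\theta\leq C\mathcal E$. Using (\ref{low}), and the monotonicity of $f$ on $[\delta,2\delta]$, we obtain
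\[
A\log(\theta_1/\varepsilon)\leq C\mathcal E,\qquad f(\delta)\leq C\delta\,\mathcal E.
\]
On the other hand $\beta_0\mu\leq f(\delta)$ on $[0,\delta]$, and by (\ref{ode}) $\beta_0\mu\leq f(\delta)+A\cot\delta$ on $[\delta,\pi/2]$. By (\ref{b1}),
\[
\int_0^{\pi/2}\theta^{-1/2}\beta_1\mu\,d\theta\leq2\delta^{1/2}f(\delta)+\delta^{-1/2}A.
\]
It follows that
\[
I\leq C\int_0^{\pi/2}\theta^{-1/2}(\beta_0+\beta_1)\mu\,d\theta
\leq C\Big(f(\delta)+\frac A\delta\Big)
\leq C\Big(\delta+\frac1{\delta\log(\theta_1/\varepsilon)}\Big)\mathcal E.
\]
Choosing first $\delta$ and then $\varepsilon$ small gives $I\leq\mathcal E$ for all $\eta$ at once.
\end{proof}

Fix this $\phi$. A symmetric $2$-tensor is called TT if it is trace free and divergence free.

\begin{lemma}\label{dec}
We can write $k=P+\mathcal L_Z\hat g+q$, where $P$ is positive definite, $Z$ is a vector field, $q$ is TT, and all three are smooth.
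\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of smooth tensors of the form $\mathcal L_Z\hat g+q$. It is preserved by $O(n)$. Suppose that $k+\mathcal V$ misses the open cone of positive definite tensors in the Banach space of continuous symmetric $2$-tensors. By the Hahn--Banach theorem there is a continuous linear functional $\Lambda$, nonnegative on that cone, with
\[
\Lambda|_{\mathcal V}=0,\qquad\Lambda(\hat g)=1,\qquad\Lambda(k)\leq0.
\]
Convolve $\Lambda$ with a smooth probability density on $O(n)$ concentrated near the identity, and then average over $O(n-2)\times O(2)$. Since $O(n)$ is transitive on $\Sigma$ and $k$ is invariant, the result is integration against a smooth invariant tensor $B\geq0$ with
\[
B\perp\mathcal V,\qquad\int_\Sigma\tr B=1,\qquad\int_\Sigma\langle B,k\rangle<1.
\]
In particular $\operatorname{div}B=0$. As $\mathcal L_{\nabla x_i}\hat g=-2x_i\hat g$, the function $\tr B$ is orthogonal to the kernel of $\Delta+m$. So there is a smooth invariant $\eta$ with $\tr B_\eta=\tr B$, and $B-B_\eta$ is TT. Both $B$ and $B_\eta$ are orthogonal to all TT tensors, the latter by integration by parts. Hence $B=B_\eta$, which contradicts Lemma \ref{well}.
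\end{proof}

For a symmetric $2$-tensor $h$ on $\mathbb S^n_+$ we write $h|_\Sigma$ for its restriction to $T\Sigma$, and
\[
S(h)=\frac d{dt}\Big|_{t=0}\big(\Ric(\bar g+th)-(n-1)(\bar g+th)\big).
\]

\begin{lemma}\label{ext}
There is a smooth $h$ with $h|_\Sigma=-k$ and $S(h)>0$ on $\mathbb S^n_+$.
\end{lemma}

\begin{proof}
We extend the three terms of Lemma \ref{dec} separately. If $\tilde Z$ is any extension of $Z$, then $h_Z=\mathcal L_{\tilde Z}\bar g$ satisfies $h_Z|_\Sigma=\mathcal L_Z\hat g$ and $S(h_Z)=0$.

Next consider $q$. Let $\rho=|x|$, and let $q_{ab}$, $1\leq a,b\leq n$, be the Cartesian components of the tensor $\rho^2q$ on $\mathbb R^n\setminus\{0\}$. They are homogeneous of degree $0$. With summation over repeated indices, $q_{aa}=0$, $\partial_aq_{ab}=0$ and $x_aq_{ab}=0$. Let $u_{ab}$ be the harmonic function on $\mathbb S^n_+$ with boundary values $q_{ab}$. Its extension of degree $0$ to the half space $\{x_0\geq0\}\setminus\{0\}$ is harmonic as well.

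A harmonic function of degree $d$ on the half space restricts to a solution of $\Delta v+d(d+n-1)v=0$ on $\mathbb S^n_+$. The first Dirichlet eigenvalue of $\mathbb S^n_+$ is $n$, with eigenfunction $x_0$. The functions $u_{aa}$ and $\partial_au_{ab}$ are harmonic, have degrees $0$ and $-1$, and vanish on $\{x_0=0\}$. Hence they vanish identically. Then $x_au_{ab}$ is harmonic of degree $1$ with zero boundary values, so it is a multiple of $x_0$. It vanishes on the $x_0$-axis, and therefore everywhere.

Thus $u_{ab}\,dx_a\,dx_b=\rho^2h_q$ for a smooth tensor $h_q$ on $\mathbb S^n_+$ with $h_q|_\Sigma=q$. Being harmonic and TT, $\rho^2h_q$ lies in the kernel of the linearized Ricci operator of the flat metric. The Ricci tensor of a cone $d\rho^2+\rho^2g$ is $\Ric(g)-(n-1)g$, so $S(h_q)=0$.

Finally choose $b>0$ with $P-b\hat g>0$, and a positive definite tensor $\tilde P$ on $\mathbb S^n_+$ with $\tilde P|_\Sigma=P-b\hat g$. Put $h_P=-e^{-Nx_0}\tilde P-b\bar g$, so that $h_P|_\Sigma=-P$. With $\xi=dx_0$, the formula for the linearized Ricci tensor gives, as $N\to\infty$,
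\begin{align*}
S(h_P)={}&\tfrac12N^2e^{-Nx_0}\big(|\xi|^2\tilde P+(\tr\tilde P)\,\xi\otimes\xi-\xi\otimes\tilde P\xi-\tilde P\xi\otimes\xi\big)\\
&+O(Ne^{-Nx_0})+(n-1)b\bar g.
\end{align*}
Where $\xi\neq0$, the tensor in brackets is block diagonal. It equals $|\xi|^2\tilde P$ on $\xi^\perp$, and its remaining eigenvalue is $|\xi|^2\tr(\tilde P|_{\xi^\perp})$. For large $N$ it dominates the error term on $\{x_0\leq1/2\}$, while the last term dominates the error on $\{x_0\geq1/2\}$. So $S(h_P)>0$, and we take $h=h_P-h_Z-h_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $e_0$ be the north pole. Choose a smooth family of diffeomorphisms $\Psi_t$ of $\mathbb S^n$ with $\Psi_0=\mathrm{id}$ and
\[
\Psi_t(x)=\cos(t\phi(x))\,x+\sin(t\phi(x))\,e_0\qquad\text{for }x\in\Sigma\text{ and small }t.
\]
The metric $\Psi_t^*\bar g$ on $\mathbb S^n_+$ has constant curvature $1$, and the mean curvature of its boundary is $t(\Delta\phi+m\phi)+O(t^2)$. The induced metric is
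\[
t^2d\phi\otimes d\phi+\cos^2(t\phi)\hat g=\hat g+t^2k+t^4R_t,
\]
with $R_t$ smooth in $t$. Extend $R_t$ to a smooth family $\tilde R_t$ on $\mathbb S^n_+$. With $h$ from Lemma \ref{ext}, set
\[
g_t=\Psi_t^*\bar g+t^2h-t^4\tilde R_t.
\]
Then $g_t|_\Sigma=\hat g$ exactly, and
\[
\Ric(g_t)-(n-1)g_t=t^2S(h)+O(t^3),\qquad H(g_t)=t(\Delta\phi+m\phi)+O(t^2).
\]
Both are positive for small $t>0$.

To obtain a minimal boundary, fix such a metric $g=g_t$ and compute with respect to it. Choose a smooth function $a>0$ with $H=ma|\nabla x_0|$ on $\Sigma$, and let $v=N^{-1}a(1-e^{-Nx_0})$. On $\Sigma$ we have $v=0$ and $H+m\,\partial_\nu v=0$. So $\tilde g=e^{2v}g$ induces $\hat g$ and has minimal boundary. Moreover $v=O(N^{-1})$, and both $\nabla v$ and $\nabla^2v+Nae^{-Nx_0}dx_0\otimes dx_0$ are $O(e^{-Nx_0}+N^{-1})$. The formula
\[
\Ric(\tilde g)=\Ric(g)-(n-2)(\nabla^2v-dv\otimes dv)-(\Delta v+(n-2)|\nabla v|^2)g
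\]
then yields, with $C$ independent of $N$,
\[
\Ric(\tilde g)-(n-1)\tilde g\geq\Ric(g)-(n-1)g+\big(e^{-Nx_0}(Na|\nabla x_0|^2-C)-CN^{-1}\big)g.
\]
Treating $\{x_0\leq1/2\}$ and $\{x_0\geq1/2\}$ separately as before, we see that this is positive for large $N$.
\end{proof}

\section{The proof of the main theorem}

For $n=2$ the bound on the injectivity radius says that each boundary curve has length at least $2\pi/\sqrt K$, and Theorem \ref{hw} applies. So let $m=n-1\geq2$. The boundary is connected: a shortest geodesic between two components would be perpendicular to both, and the second variation along parallel normal fields would have negative trace.

We use two standard consequences of $\Pi\geq0$.
\begin{itemize}
\item Any two points of $M$ are joined by a length minimizing geodesic in $M$. This is clear if $\Pi>0$. It follows in general by approximating $g$ with conformal metrics having strictly convex boundary.
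\item A geodesic in $M$ which is tangent to $\Sigma$ at one point lies in $\Sigma$. Indeed, near that point its distance $u\geq0$ to $\Sigma$ satisfies $u''\leq Cu$, and $u=u'=0$ at the point.
\end{itemize}

For $x,y\in\Sigma$ let $d(x,y)$ be their distance in $\Sigma$ and $\ell(x,y)$ their distance in $M$. With $\omega(t)=\sin(\frac12\min\{t,\pi\})$, define on $\Sigma\times\Sigma$
\[
D=\frac1{\sqrt K}\,\omega(\sqrt K\,d),\qquad E=\omega(\ell).
\]
On the model cap both functions equal half the Euclidean distance from $x$ to $y$. Since $\omega$ is concave and $\omega(0)=0$, we have
\begin{equation}\label{conc}
D\leq\omega(d)\leq1.
\end{equation}

Let $x\neq y$. If $d(x,y)<\pi/\sqrt K$, let $\tau_x$ and $\tau_y$ be the unit tangent vectors at the ends of the minimizing geodesic of $\Sigma$ from $x$ to $y$. Otherwise let $\tau_x=\tau_y=0$. For $X\in T_x\Sigma$ and $Y\in T_y\Sigma$ write
\[
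x_s=\exp^\Sigma_x(sX),\quad y_s=\exp^\Sigma_y(sY),\quad\xi=\langle X,\tau_x\rangle,\quad\zeta=\langle Y,\tau_y\rangle.
\]

\begin{lemma}\label{intr}
Near $s=0$ there is a smooth function $\underline D(s)\leq D(x_s,y_s)$ with $\underline D(0)=D=D(x,y)$ and
\begin{align*}
\underline D'(0)&=\tfrac12\sqrt{1-KD^2}\,(\zeta-\xi),\\
\underline D''(0)&\geq-KD\big(\tfrac12(|X|^2+|Y|^2)-\tfrac14(\xi+\zeta)^2\big).
\end{align*}
\end{lemma}

\begin{proof}
If $d=d(x,y)\geq\pi/\sqrt K$, then $KD^2=1$ and $\xi=\zeta=0$. By the triangle inequality we may take
\[
\underline D(s)=D\cos\big(\tfrac12\sqrt K(|X|+|Y|)s\big).
\]

If $d<\pi/\sqrt K$, then $d(s)=d(x_s,y_s)$ is smooth near $s=0$ by the bound on the injectivity radius. We take $\underline D(s)=D(x_s,y_s)$. We have $d'(0)=\zeta-\xi$. Also $d''(0)$ is the index form of the normal Jacobi field $U$ with end values $X-\xi\tau_x$ and $Y-\zeta\tau_y$. The function $p(t)=-\sqrt K\tan(\sqrt K(t-d/2))$ is smooth on $[0,d]$ and solves $p'+p^2=-K$. By the curvature bound,
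\begin{align*}
d''(0)&\geq\int_0^d\big(|U'|^2-K|U|^2\big)=\int_0^d|U'-pU|^2+p|U|^2\Big|_0^d\\
&\geq-\sqrt K\tan\big(\tfrac12\sqrt K\,d\big)\big(|X|^2+|Y|^2-\xi^2-\zeta^2\big).
\end{align*}
The chain rule gives the formula for $\underline D'(0)$, and also
\[
\underline D''(0)\geq-\tfrac12KD\big(|X|^2+|Y|^2-\xi^2-\zeta^2\big)-\tfrac14KD(\zeta-\xi)^2.
\]
This is the stated inequality.
\end{proof}

The next lemma is the heart of the proof. It says that $M$ offers no better shortcuts between boundary points than the model does.

\begin{lemma}\label{chord}
$D\leq E$ on $\Sigma\times\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $L_0=\sup_{x\neq y}D/E>1$. As $\Sigma$ is smooth and compact, $D/E\to1$ uniformly at the diagonal. Thus $L_0$ is finite and attained, and there is $\delta>0$ such that $D/E\leq(1+L_0)/2$ whenever $0<E\leq\delta$.

For $L>L_0$, let $(x,y)$ maximize $D-LE$ on the compact set $\{E\geq\delta\}$. From now on $D,E,d,\ell$ denote the values at this pair. Comparison with a pair realizing $L_0$ gives
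\[
0<LE-D\leq L-L_0.
\]
Hence, if $L$ is close enough to $L_0$,
\begin{equation}\label{close}
\frac DE>\frac{1+L_0}2,\qquad L^2E^2-D^2<L^2-1.
\end{equation}
The first inequality shows that $E>\delta$, so $(x,y)$ is a local maximum point on $\Sigma\times\Sigma$. It also gives $E<D$, so that $\ell<\pi$ and $\ell<d$ by (\ref{conc}).

Let $\sigma:[0,\ell]\to M$ be a minimizing geodesic from $x$ to $y$, with unit tangent $T$. Since $\ell<d$, it does not lie in $\Sigma$. So it meets $\Sigma$ only at its ends, and does so transversally. Consequently every variation $\sigma_s$ of $\sigma$ with end points $x_s$ and $y_s$, formed in an extension of $M$, stays in $M$ for small $s$. Let $l(s)$ be the length of $\sigma_s$ and put $\overline E(s)=\sin(l(s)/2)\geq E(x_s,y_s)$. Then
\begin{equation}\label{max}
\underline D(s)-L\overline E(s)\quad\text{has a local maximum at }s=0.
\end{equation}

We have $l'(0)=\langle Y,T\rangle-\langle X,T\rangle$. As $X$ and $Y$ are arbitrary, (\ref{max}) and Lemma \ref{intr} show that the components of $T$ tangent to $\Sigma$ at $x$ and $y$ are $\cos\vartheta\,\tau_x$ and $\cos\vartheta\,\tau_y$, where
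\[
\cos\vartheta=\frac{\sqrt{1-KD^2}}{L\cos(\ell/2)},\qquad0<\vartheta\leq\frac\pi2.
\]
Thus $\langle T,\nu\rangle$ equals $-\sin\vartheta$ at $x$ and $\sin\vartheta$ at $y$. Put $\Omega=L\cos(\ell/2)\sin\vartheta$. By (\ref{close}),
\begin{equation}\label{omega}
\Omega^2=L^2(1-E^2)-(1-KD^2)=c^2D^2+(L^2-1)-(L^2E^2-D^2)>c^2D^2.
\end{equation}

Let $e_1,\dots,e_m$ be parallel orthonormal fields along $\sigma$, perpendicular to $T$. By transversality there are unique numbers $a_i,b_i$ with
\[
X_i=e_i(0)+a_iT(0)\in T_x\Sigma,\qquad Y_i=e_i(\ell)+b_iT(\ell)\in T_y\Sigma.
\]
Define
\[
Q=\sum_{i=1}^m\Big(\tfrac12(|X_i|^2+|Y_i|^2)-\tfrac14(a_i+b_i)^2\Big)=m+\tfrac14\sum_{i=1}^m(b_i-a_i)^2>0.
\]
We mark the objects associated with $(X_i,Y_i)$ by the index $i$. Since $a_i=\xi_i\cos\vartheta$ and $b_i=\zeta_i\cos\vartheta$, we have $(\xi_i+\zeta_i)^2\geq(a_i+b_i)^2$. Lemma \ref{intr} therefore gives
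\begin{equation}\label{D2}
\sum_i\underline D_i''(0)\geq-KDQ.
\end{equation}

Choose the $i$-th variation of $\sigma$ so that the normal part of its variation field is $\psi e_i$, where $\psi(t)=\cos(t-\ell/2)/\cos(\ell/2)$. The curves $x_s$ and $y_s$ have accelerations $-\Pi(X_i,X_i)\nu$ and $-\Pi(Y_i,Y_i)\nu$ in $M$. By the second variation formula,
\begin{align*}
\sum_il_i''(0)&=\int_0^\ell\big(m\psi'^2-\psi^2\Ric(T,T)\big)-\sin\vartheta\sum_i\big(\Pi(X_i,X_i)+\Pi(Y_i,Y_i)\big)\\
&\leq-2m\tan(\ell/2)-2cQ\sin\vartheta.
\end{align*}
Here we used $\int_0^\ell(\psi'^2-\psi^2)=-2\tan(\ell/2)$ and $\sum_i(|X_i|^2+|Y_i|^2)\geq2Q$. As $l_i'(0)=b_i-a_i$, it follows that
\begin{align*}
\sum_i\overline E_i''(0)&=\tfrac12\cos(\ell/2)\sum_il_i''(0)-\tfrac14E\sum_i(b_i-a_i)^2\\
&\leq-\big(E+c\cos(\ell/2)\sin\vartheta\big)Q.
\end{align*}
Combining this with (\ref{max}), (\ref{D2}), (\ref{omega}) and $LE>D$, we arrive at
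\[
0\geq(LE+c\Omega-KD)Q>(D+c^2D-KD)Q=0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{round}
$\Sigma$ has constant sectional curvature $K$.
\end{lemma}

\begin{proof}
For a unit vector $v\in T\Sigma$ let $\kappa(v)$ be the sectional curvature of $M$ on the plane spanned by $v$ and $\nu$. Let $\gamma$ be any unit speed geodesic of $\Sigma$. The map $\Gamma(s,u)=\exp_{\gamma(s)}(-u\nu)$ pulls $g$ back to $du^2+J^2ds^2$. By the Jacobi equation,
\begin{equation}\label{fermi}
J^2=1-2\Pi(\gamma',\gamma')u+\big(|\nabla_{\gamma'}\nu|^2-\kappa(\gamma')\big)u^2+O(u^3).
\end{equation}

Suppose first that $c>0$. In the same coordinates, the disc of radius $\cot^{-1}(c)$ in $\mathbb S^2$ has the metric $du^2+J_0^2ds^2$, where
\[
J_0^2=(\cos u-c\sin u)^2=1-2cu+(c^2-1)u^2+O(u^3).
\]
For small $s_0>0$, the geodesic chord of this disc joining the boundary points $s=0$ and $s=s_0$ is a graph $u=u(s)$, with $u>0$ on $(0,s_0)$. Its length $\ell_0$ satisfies $\sin(\ell_0/2)=D(\gamma(0),\gamma(s_0))$. If we had $J<J_0$ for all small $s\geq0$ and $u>0$, the curve $\Gamma(s,u(s))$ would be shorter than $\ell_0$, contrary to Lemma \ref{chord}. In view of (\ref{fermi}), this first excludes $\Pi(\gamma'(0),\gamma'(0))>c$, so $\Pi=c\,g|_\Sigma$. It then excludes $\kappa(\gamma'(0))>1$, so $\kappa\leq1$.

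Suppose next that $c=0$. Then $d(\gamma(0),\gamma(\pi))=\pi$. By Lemma \ref{chord}, the curve $\Gamma(s,\varepsilon\sin s)$, $0\leq s\leq\pi$, has length at least $\pi$ for small $\varepsilon>0$. Expand this length using (\ref{fermi}). The first order term gives $\int_0^\pi\Pi(\gamma',\gamma')\sin s\,ds\leq0$, so $\Pi=0$. The second order term then gives
\begin{equation}\label{avg}
\int_0^\pi\big(1-\kappa(\gamma')\big)\sin^2s\,ds\geq0.
\end{equation}

In both cases $\Pi=c\,g|_\Sigma$. If $v,v_2,\dots,v_m$ is an orthonormal basis of a tangent space of $\Sigma$, the Gauss equation gives
\[
m\leq\Ric(v,v)=\kappa(v)+\sum_{i=2}^m\big(\sec_\Sigma(v,v_i)-c^2\big)\leq\kappa(v)+m-1.
\]
So $\kappa\geq1$. Together with $\kappa\leq1$ when $c>0$, or with (\ref{avg}) when $c=0$, this gives $\kappa\equiv1$. Equality therefore holds in the last display, and $\sec_\Sigma\equiv K$.
\end{proof}

By Lemma \ref{round}, $\Sigma$ is a quotient of the round sphere of radius $1/\sqrt K$. It contains an embedded open ball of radius $\pi/\sqrt K$, which already has the volume of that sphere, so the quotient is trivial. Theorem \ref{hw} now identifies $M$ with the ball of radius $\cot^{-1}(c)$. This proves Theorem \ref{main}.

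\begin{proof}[Proof of Corollary \ref{top}]
Cut $N$ along the hypersurface. The boundary of each resulting piece is totally geodesic, and its components are Riemannian coverings of components of the hypersurface. So they satisfy the same bounds, and by Theorem \ref{main} each piece is a hemisphere. A single piece would make the hypersurface a twofold quotient of $\mathbb S^{n-1}$, whose injectivity radius is $\pi/2$. Hence there are two pieces. Then $N$ has constant curvature $1$ and the volume of $\mathbb S^n$, so it is isometric to $\mathbb S^n$.
\end{proof}

\begin{thebibliography}{BMN}

\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, Anal. PDE 6 (2013), 1013--1024.

\bibitem[BMN]{BMN} S. Brendle, F. C. Marques and A. Neves, Deformations of the hemisphere that increase scalar curvature, Invent. Math. 185 (2011), 175--197.

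\bibitem[GLZ]{GLZ} J. Ge, M. Lai and Y. Zhu, Saddle Codazzi tensor on spheres and hemisphere rigidity, arXiv:2610.25035.

\bibitem[HW1]{HW1} F. Hang and X. Wang, A rigidity theorem for the hemi-sphere, arXiv:0711.4595.

\bibitem[HW2]{HW2} F. Hang and X. Wang, Rigidity theorems for compact manifolds with boundary and positive Ricci curvature, J. Geom. Anal. 19 (2009), 628--642; arXiv:0911.0380.

\bibitem[H]{H} G. Huisken, A distance comparison principle for evolving curves, Asian J. Math. 2 (1998), 127--133.

\bibitem[K]{K} W. Klingenberg, Contributions to Riemannian geometry in the large, Ann. of Math. 69 (1959), 654--666.

\bibitem[L]{L} M. Lai, A note on Hang-Wang's hemisphere rigidity theorem, arXiv:1905.01870.

\bibitem[LZ]{LZ} F. Li and Y. Zhao, Conformal boundary deformations under Ricci lower bounds: eigenvalue counterexamples, arXiv:2608.25391.

\bibitem[MW]{MW} P. Miao and X. Wang, Boundary effect of Ricci curvature, J. Differential Geom. 103 (2016), 59--82.

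\bibitem[T]{T} V. A. Toponogov, Evaluation of the length of a closed geodesic on a convex surface, Dokl. Akad. Nauk SSSR 124 (1959), 282--284.

\bibitem[W]{W} X. Wang, On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below, J. Geom. Anal. 31 (2021); arXiv:1908.03069.

\bibitem[Z]{Z} J. J. Zhu, Minimal hypersurfaces with small first eigenvalue in manifolds of positive Ricci curvature, J. Topol. Anal. 9 (2017), 505--532.

\end{thebibliography}

\end{document}
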